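# The flip graph of plane spanning trees can have diameter 2n − o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avis and Fukuda proved in 1996 that any two plane spanning trees on $n$ points in general position are connected by at most $2n-4$ edge flips. The best known lower bound was $(11/7-o(1))n$. We construct point sets and pairs of trees that require $2n-o(n)$ flips. This determines the maximum diameter of the flip graph asymptotically, and shows that convex position is not the worst case.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, no three collinear. A *tree on $P$* is a spanning tree whose edges are pairwise non-crossing straight segments. A *flip* removes one edge and inserts another, so that the result is again a tree on $P$. Let $D(n)$ be the maximum, over all such $P$, of the diameter of the resulting flip graph.

**Previous results.** Avis and Fukuda [4] proved that $D(n)\le 2n-4$ for $n\ge3$. The successive lower bounds are:

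- $\lfloor 3n/2\rfloor-5$, by Hernando, Hurtado, Márquez, Mora and Noy [11];
- $14n/9-O(1)$, by Bjerkevik, Kleist, Ueckerdt and Vogtenhuber [6];
- $(11/7-o(1))n$, by Bjerkevik, Dorfer, Kleist, Ueckerdt and Vogtenhuber [5].

The last bound was still the record in November 2026 [2]. All three use points in convex position. For convex position the upper bound was lowered in [1, 8, 7], and now stands at $5n/3-3$ [6]. We close the gap for general position.

**Theorem 1.** *For every $m\ge14$ and all sufficiently large $n$, there are $n$ points in general position and two trees on them at flip distance at least $(2-28/m)n$. Hence*
$$D(n)=2n-o(n).$$

In particular, convex position does not maximize the diameter for large $n$. How much the diameter depends on the point set was raised as a question in [6].

A flip is *compatible* if the two exchanged edges do not cross, and is a *rotation* if they share an endpoint. The bound $2n-4$ also holds for these restricted flips ([4]; see [5, §1.1]). So we obtain:

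**Corollary 2.** *The maximum diameter is also $2n-o(n)$ for compatible flips and for rotations.*

**Method.** Almost every point of our construction has its own initial edge and its own final edge. Normally it also needs one temporary edge, and so costs two flips. A direct flip from the initial to the final edge saves one flip. We arrange that, on average, each saving forces another point to use *two* temporary edges. At one moment that point cannot have an edge in a certain direction, and at another it can have edges only in that direction.

The main difficulty is that one temporary edge can serve different points at different times, as in the examples of [2]. To control this we use two steps, which resemble those of Goulden and Yong's bijection between cycle factorizations and trees [9]: pass from non-crossing chords in a disc to their planar dual tree, and slide each edge of a rooted tree to its endpoint away from the root. The dual tree lets us show that few tree paths change direction (Lemma 5). Sliding then assigns temporary edges injectively, one class of directions at a time (Lemma 11).

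Mutually blocking pairs of edges, and the replacement of points by clusters, come from [6]. That shortest flip sequences may move an edge more than twice was shown in [3]. Our recursion with thin copies is in the spirit of [12], and the use of lattice directions in Lemma 5 is in the spirit of [10]. The lower-bound proof does not rely on any theorem from these papers.

## 2. The skeleton

Two segments *cross* if they meet in a single point interior to both.

### 2.1 The pattern

A *cored line* is a non-vertical line with a distinguished point, its *core*. The open ray to the left of the core is blue, and the open ray to the right is red. A family of cored lines is *admissible* if any two meet in exactly one point, and that point is blue on one and red on the other.

**Lemma 3.** *Prescribe a main colour for each of $1,\dots,N$. There is an admissible family of cored lines $1,\dots,N$ with the following property. Starting from its core, the main-coloured ray of line $j$ meets the lines $j-1,\dots,1$ in this order, and then the later lines of the other main colour in increasing order.*

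*Proof.* Add the lines one at a time, with increasing slopes. Suppose the main colour of $j$ is blue. Take a vertical line to the right of all existing cores and crossings. The old lines meet it in the order $1,\dots,j-1$ from bottom to top. Put the new core above these points, and tilt the line slightly so that its slope is positive and exceeds all old slopes.

Its lower ray is now blue and meets $j-1,\dots,1$ in order. It meets each old line on the red ray, beyond all previous crossings. If the main colour is red, do the same with the picture rotated by $180^\circ$. ∎

Fix $m\ge14$. Apply Lemma 3 to the following list, divided by semicolons into rounds $0,1,\dots,m$:
$$\Pi_0,a_1;\qquad \Pi_1,a_2,b_1;\qquad\dots;\qquad \Pi_{m-1},a_m,b_{m-1};\qquad \Pi_m,b_m .$$
Each $a_i$ and $b_i$ is a single line. Each $\Pi_i$ consists of $m^2$ lines, called *probes*. The main colour is blue in even rounds and red in odd rounds. The resulting family is the *pattern*. It has $N=2m+(m+1)m^2$ lines.

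For $1\le i\le m$, *mark $i$* is the point $a_i\cap b_i$. It lies on the main rays of both lines. We associate three pieces with it:

- its *inner arm*, the part of $a_i$ between the mark and the core;
- its *stub*, the part of $b_i$ between the mark and the core;
- its *outer arm*, the part of $b_i$ beyond the mark.

For odd $i$ the inner arm is blue, while the stub and outer arm are red. For even $i$ the colours are reversed.

By Lemma 3, a line listed before $a_i$ crosses the inner and outer arms of mark $i$. A line listed strictly between $a_i$ and $b_i$ crosses its inner arm and stub. The line $b_{i+1}$ crosses its outer arm. Therefore:

**(P1)** For $i<m$, the inner arms of marks $i$ and $i+1$ cross, and the outer arm of mark $i$ crosses the stub of mark $i+1$.

**(P2)** Each probe in $\Pi_0$ crosses both arms of mark $i$. Each probe in $\Pi_i$ crosses the inner arm and the stub of mark $i$.

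### 2.2 Iterating the pattern

Put $J=N^2$ and $K=J^2=N^4$. Start with one cored line and repeat the following operation $K$ times. Replace each line, with slope $s$ and core $(x_0,y_0)$, by the image of the pattern under
$$(x,y)\mapsto(x_0+\lambda x,\ y_0+s\lambda x+\lambda^2y),$$
where $\lambda>0$ is sufficiently small.

This map preserves colours. As $\lambda\to0$, the new lines converge to the old line, and their cores and mutual crossings converge to its core. So the family stays admissible, and old crossings are inherited with the same colours and order.

The final lines are indexed by words of length $K$ whose letters are the lines of the pattern. The *depth* of a crossing is the length of the longest common prefix of its two words. On every ray, deeper crossings are nearer to the core. Crossings of the same depth $d$, with lines having different $(d+1)$st letters, occur in the order given by the pattern.

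Shorten each ray to a closed segment containing all its crossings in its interior. Call this segment a *track*. Its *inner end* is the end nearer the core. Tracks of the same colour are disjoint.

A *node* is a word $\nu$ of length less than $K$. For a node $\nu$ and $1\le i\le m$, the *group* $(\nu,i)$ consists of the crossings
$$(\text{line }\nu a_i\xi)\cap(\text{line }\nu b_i\xi),\qquad |\xi|=K-|\nu|-1 .$$
These crossings are called *sites*, and they have depth $|\nu|$. There are $mKN^{K-1}$ sites in all. The group is *odd* or *even* according to $i$. A group, line or track is *below* a word $\alpha$ if $\alpha$ is a prefix, not necessarily proper, of its node or word.

The *skeleton points* are the sites and the ends of tracks. Perturb the ends generically, preserving all crossings and their orders. We may then assume that each track has irrational slope, that no three tracks meet, and that the supporting line of a track contains no skeleton points except its own sites and ends.

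Define the arms and stub of a site as for a mark, ending at the ends of the tracks. Each site has one red arm and one blue arm. The construction gives the following properties.

**(S1)** A track carries at most one site of each depth. The blue track of $\omega$ carries a site of depth $d$ exactly when the letter $\omega_{d+1}$ is $a_i$ with $i$ odd or $b_i$ with $i$ even. For red tracks the parities are reversed. The outer arm of a site contains all crossings of smaller depth on its track.

**(S2)** Property (P1) holds for every site of $(\nu,i)$ and every site of $(\nu,i+1)$.

**(S3)** Property (P2) holds for every site of $(\nu,i)$, with a probe $p$ replaced by any line below $\nu p$.

The crossings in (S2) and (S3) have depth $|\nu|$. From now on the skeleton is fixed.

## 3. The points and the two trees

The *residue* of a site is its depth modulo $J$, taken in $\{0,\dots,J-1\}$. On each track, list the sites by increasing residue, breaking ties arbitrarily.

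Move each site $z$ to a nearby point $\tilde z$, so that the $r$th site of any track is at height $\delta\Lambda^r$ above that track. Both heights of a site can be prescribed because its two tracks are not parallel. For an end $y$ of a track put $\tilde y=y$.

The *tent* of $z$ over one of its tracks is the two-segment path from the inner end through $\tilde z$ to the outer end. Fix $\Lambda$ large in terms of the skeleton. Then for all small $\delta>0$ the tents over a track are nested in the listed order, and meet only at their ends.

Given a large $n$, let $q$ be the largest integer such that $q^2$ times the number of skeleton points is at most $n$. Replace each skeleton point $y$ by the *cluster*
$$\{\tilde y+\varepsilon\gamma:\ \gamma\in\{1,\dots,q\}^2\}.$$
We call $\gamma$ the *label* of the point. A *lane* of a track $\ell$ consists of the points with one fixed label in the clusters on $\ell$.

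We need $O(q)$ more points to reach $n$. Add them to the cluster of one track end, within distance $\varepsilon$ of that end and off the supporting lines of all translates $\ell+\varepsilon\gamma$. Finally, perturb all points into general position. This is the set $P$.

The order of choices is as follows. Given $q$, we take $\varepsilon$ sufficiently small, then $\delta$ sufficiently small, and then the final perturbation sufficiently small.

Points in clusters of sites are called *vertices*, and form the set $V$. The other points are *anchors*, and form the set $A$. A vertex inherits the group, depth, residue, tracks and arms of its site. We have
$$|V|=q^2mKN^{K-1},\qquad \#\{\text{blue lanes}\}=q^2N^K=\frac{|V|}{mN^3}.\tag{1}$$
Since $|A|=4q^2N^K+O(q)$, we have $|A|\le|V|/m$ for large $n$.

For $v\in V$, let $r_v$ join $v$ to the anchor with the same label at the end of its red arm. Define $b_v$ in the same way using the blue arm. Put $R=\{r_v:v\in V\}$ and $B=\{b_v:v\in V\}$.

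An edge is *local* if its ends are in one cluster, and *long* otherwise. The *axis* of a long edge is the line through the two corresponding skeleton points. The edge runs *along* a track if its axis contains that track.

**Lemma 4.**

1. *If two segments between skeleton points cross, then so do any two edges between the corresponding clusters.*
2. *$R$ and $B$ are plane forests.*
3. *Let $u,v,w$ be vertices in one lane of a track $\ell$, with strictly increasing residues, and let $u,w$ have smaller depth than $v$. If a tree on $P$ contains the edges from $u$ and $w$ to the inner anchor of the lane, then all its edges at $v$ are long and run along $\ell$.*

*Proof.* Part 1 holds because the clusters are small.

For part 2, edges in one lane lie on nested tents. Different lanes of a track are close to distinct parallel segments, because the slope is irrational. Different tracks of one colour are disjoint. So each of $R$ and $B$ is a non-crossing union of disjoint stars.

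For part 3, both $u$ and $w$ are farther from the inner end than $v$. Their two edges therefore pass below and above $v$ at distance $O(\delta)$, and extend a fixed distance on either side of $v$. As $\delta\to0$, every point outside the lane stays a positive distance from the lane's limiting line. So for small $\delta$, a segment from $v$ to such a point crosses one of the two edges. ∎

Extend $R$ and $B$ to trees $T$ and $T'$ on $P$, for example inside triangulations containing them. These are the trees of Theorem 1.

Given any tree on $P$, a *piece* is a component of the subgraph it induces on the cluster of a site. A piece is *bent* if it is incident with two long edges having different axes.

**Lemma 5.** *Every tree on $P$ has $o(q^2)$ bent pieces, uniformly as $q\to\infty$.*

*Proof.* Fix a site $z$ and skeleton points $y,y'$ with $y,z,y'$ not collinear. There are boundedly many such triples, so it suffices to count the pieces at $z$ having long edges to the clusters of both $y$ and $y'$. Choose a path through each such piece, beginning and ending with these long edges.

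Fix $k$. At most $q^2/k$ of the paths have more than $k$ vertices at $z$. Discard them.

Choose a set $U$ of $k^2+1$ pairwise non-parallel integer vectors $u$ with $\langle u,y-z\rangle<0$ and $\langle u,y'-z\rangle<0$. This choice is independent of $q$. Let $\Delta$ be a fixed disc centred at $z$ and containing no other skeleton point.

Inside $\Delta$ the paths are disjoint polygonal chords. They all join a tiny boundary arc in the direction of $y$ to a tiny boundary arc in the direction of $y'$. The dual tree of this chord diagram is therefore a path. Let $O$ be the longer of the two remaining boundary arcs. We can number the chords $C_1,\dots,C_s$ so that $C_{j+1}$ separates $C_j$ from $O$.

For $u\in U$, the maximum of $\langle u,\cdot\rangle$ on $\Delta$ is attained on $O$, and its maximum on each chord is attained in the cluster. The segment from a maximizer on $C_j$ to the maximizer on $\Delta$ meets $C_{j+1}$. Hence the integers
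$$h_j(u)=\max\{\langle u,\gamma\rangle:\ \gamma\text{ labels a vertex of }C_j\}$$
are non-decreasing in $j$.

Suppose $h_j(u)=h_{j+1}(u)$ for all $u\in U$. For each $u$ choose maximizing labels $\gamma$ on $C_j$ and $\gamma'$ on $C_{j+1}$. There are at most $k^2$ possible pairs, so two non-parallel vectors give the same pair. Both are orthogonal to $\gamma-\gamma'$. Thus $\gamma=\gamma'$, contradicting disjointness.

So $\sum_u h_j(u)$ is strictly increasing, and $s\le1+q\sum_u\|u\|_1$. The total count is at most $q^2/k+O_k(q)$, and $k$ was arbitrary. ∎

## 4. Analysis of a flip sequence

Fix a flip sequence from $T$ to $T'$. For each edge of $R\cap T'$, append an idle step that removes and reinserts it. Prepend such a step for each edge of $B\cap T$. Since $R\cap B=\emptyset$ and $|T\setminus R|=|T'\setminus B|=|A|-1$, this adds fewer than $2|A|$ steps. Write the resulting sequence as $T_0,\dots,T_f$.

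A *life* of an edge lasts from its insertion, or time $0$, until its next removal, or the end of the sequence. There are $n-1+f$ lives. A vertex $v$ is *red* during the initial life of $r_v$, and *blue* during the final life of $b_v$. All lives other than these $2|V|$ are *extra*. If there are $X$ extra lives, the original sequence has length at least
$$X+|V|-3|A|.\tag{2}$$
Our goal is to show that $X$ is almost as large as $|V|$.

For a group $g$, let $\rho_g$ be the first time at which no vertex of $g$ is red. Let $\beta_g$ be the last time at which no vertex of $g$ is blue. The idle steps ensure that these times exist. The numbers $\rho_g$ are positive and distinct, because each step removes one edge. Likewise the numbers $\beta_g$ are less than $f$ and distinct.

Sections 4.1 and 4.2 concern blue tracks. Recall that odd groups have blue inner arms and red outer arms, while even groups have red inner arms and blue outer arms. We use Lemma 4(1) without further comment.

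### 4.1 Blocked groups

Call a group $g$ *blocked* if the following holds for each of its sites $z$. On both sides of $z$, before the next skeleton point, the blue track is crossed by the red arm of a vertex that is red at time $\rho_g$. Then no vertex of $g$ has a long edge along its blue track in $T_{\rho_g}$. In particular, no vertex of $g$ is blue at that time.

For a word $\alpha$, put
$$\sigma(\alpha)=\max\{\rho_h:\ h\text{ is an odd group below }\alpha\},$$
with $\sigma(\alpha)=0$ if there is no such group. We need four definitions.

- A word $\nu p$, with $p$ a probe, is *sealed* if there is a group $g=(\nu,i)$ such that $\rho_g>\sigma(\nu p)$ and every red arm of $g$ crosses every blue track below $\nu p$. Some vertex $v$ of $g$ is then still red at time $\sigma(\nu p)$. We call $r_v$ a *sealing edge*.
- A word is *shielded* if it is a sealed word followed by zero or more probes.
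- A node is *closing* if at least $m^2$ of its one-letter extensions are sealed.
- A node is *bad* if it is closing and not shielded.

At each node $\nu$, pair the groups $(\nu,i)$ and $(\nu,i+1)$ for odd $i<m$.

**Lemma 6.** *At a node that is not bad, every pair contains a blocked group.*

*Proof.* Let the pair be $x=(\nu,i)$ and $w=(\nu,i+1)$.

Suppose first that $\nu$ is not closing. Then there are $p\in\Pi_0$ and $p'\in\Pi_{i+1}$ such that $\nu p$ and $\nu p'$ are not sealed. By (S3), the red arms of $w$ cross all blue tracks below both words. So below each word there is an odd group $h$ with $\rho_h>\rho_w$.

By (S1) and (S3), the red arms of the first of these groups cross the outer arms of $w$. Those of the second cross the stubs of $w$. These crossings have depth $|\nu|$, so they come before the next skeleton points. Thus $w$ is blocked.

Suppose now that $\nu$ is shielded. Let $g$ be whichever of $x,w$ has the smaller value of $\rho$. The other group has a red vertex at time $\rho_g$. By (S2), its red arm crosses the blue track of each site of $g$ on the inner side, at depth $|\nu|$.

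For the outer side, write $\nu=\alpha\pi$, where $\alpha$ is sealed and $\pi$ consists of probes. Since $\rho_g\le\rho_x\le\sigma(\alpha)$, a sealing edge for $\alpha$ is still in its initial life at time $\rho_g$. Its arm crosses the blue tracks of $g$ at depth $|\alpha|-1$. By (S1), these tracks have no sites of depths $|\alpha|-1,\dots,|\nu|-1$. So $g$ is blocked. ∎

Call a group *exceptional* if it is unpaired or its node is bad.

**Lemma 7.** *At most $5|V|/m$ vertices belong to exceptional groups.*

*Proof.* At most two groups per node are unpaired. They account for at most $2|V|/m$ vertices.

Reveal a uniformly random word of length $K$ one letter at a time. The current prefix can change from shielded to unshielded only when the new letter is not a probe. So the expected number of changes from unshielded to shielded is at most $1+2mK/N$.

At a bad prefix, such a change occurs with conditional probability at least $m^2/N$. The expected number of bad prefixes is therefore at most
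$$\frac N{m^2}\Bigl(1+\frac{2mK}N\Bigr)\le\frac{3K}m .$$
The groups at a node $\nu$ contain a fraction $N^{-|\nu|}/K$ of all vertices. So bad nodes account for at most $3|V|/m$ vertices. ∎

In each non-exceptional pair, designate exactly one blocked group as *chosen*.

### 4.2 Walls and enclosed vertices

Suppose the word of a blue track $\ell$ has a sealed prefix. Let $\alpha_\ell$ be the shortest one, and put $\tau_\ell=\sigma(\alpha_\ell)$. A *wall* on $\ell$ is a vertex on $\ell$ that belongs to an odd group below $\alpha_\ell$ and is blue at time $\tau_\ell$. A track without a sealed prefix has no walls.

A vertex is *enclosed* if its blue lane contains two walls of smaller depth, one with smaller residue and one with larger residue. Its group is then below $\alpha_\ell$.

Define the following.

- $Q$ consists of the vertices of exceptional groups, the walls that are not enclosed, and the enclosed vertices outside chosen groups.
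- $H$ consists of the enclosed vertices of non-exceptional even groups.
- A site is *trapped* if its group is chosen and its cluster contains an enclosed vertex.

In the final count, each vertex of $Q$ may save one extra life, while each vertex of $H$ costs an additional one. These two effects nearly cancel.

**Lemma 8.** $|Q|-|H|\le11|V|/m$.

*Proof.* Fix a blue lane. Consider its walls for which the lane has no wall of both smaller depth and smaller residue. When these are listed by increasing depth $d$, their residues do not increase, so $\lfloor d/J\rfloor$ strictly increases. There are thus at most $J$ of them.

Next consider its walls for which there is no wall of smaller depth and larger residue. Listed by increasing depth, their residues do not decrease. So $\lfloor d/J\rfloor+(d\bmod J)$ strictly increases, and there are at most $2J$ of them. Hence each lane has at most $3J$ walls that are not enclosed.

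For a node $\nu$ and a letter $c$, define $Y(\nu,c)$ as follows. If $c\in\{a_i,b_i\}$ is the line on which mark $i$ is blue, and $(\nu,i)$ is not exceptional, put
$$Y(\nu,c)=\mathbf 1[(\nu,i)\text{ is not chosen}]-\mathbf 1[i\text{ is even}].$$
Otherwise put $Y(\nu,c)=0$. Each non-exceptional pair has one unchosen group and one even group, so $\sum_cY(\nu,c)=0$.

For a uniformly random word $\omega$ of length $K$, the variables
$$Y_d=Y(\omega_1\cdots\omega_d,\ \omega_{d+1}),\qquad 0\le d<K,$$
are therefore martingale differences with $|Y_d|\le1$. For each residue $j$, put
$$M_j(\omega)=\max_\theta\Bigl|\sum_{d>\theta,\ d\equiv j\ (\mathrm{mod}\ J)}Y_d\Bigr|.$$
There are $J$ depths with residue $j$, and a suffix sum is a difference of two prefix sums. Doob's $L^2$ maximal inequality gives $\mathbb E M_j\le4\sqrt J$.

Consider a lane of the blue track of $\omega$. An enclosed non-exceptional vertex of depth $d$ contributes exactly $Y_d$ to $|Q|-|H|$. The enclosed vertices of residue $j$ are exactly those of that residue whose depth exceeds some threshold. So the total contribution of enclosed non-exceptional vertices in this lane is at most $\sum_jM_j(\omega)$.

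Sum over all blue lanes, and use (1), Lemma 7 and $J=N^2$:
$$|Q|-|H|\le\frac{5|V|}m+\frac{|V|}{mN^3}\bigl(3J+4J^{3/2}\bigr)\le\frac{11|V|}m.\qquad ∎$$

**Lemma 9.**

1. *Every wall, and every vertex of $H$, is in $Q$ or at a trapped site.*
2. *If a vertex of an odd group $g$ is blue at time $\rho_g$, then it is in $Q$.*
3. *For every even group $h$ below $\alpha_\ell$, we have $\tau_\ell\le\beta_h$.*
4. *Let $v\in H$ lie on the blue track $\ell$. In $T_{\tau_\ell}$, all edges at $v$ are long and run along $\ell$. Any vertex that is blue at this time, and is reachable from $v$ by local edges and edges along $\ell$, is a wall.*

*Proof.* Part 1 follows from the definitions.

For part 2, let $v$ be the vertex, let $g=(\nu,i)$, and let $p\in\Pi_0$. By (S1) and (S3), $b_v$ crosses the red edges of all vertices of odd groups below $\nu p$. Hence $\sigma(\nu p)<\rho_g$. By (S3) again, $\nu p$ is sealed. Thus $\nu$ is closing.

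If $\nu$ is bad, then $v\in Q$. Otherwise $\nu$ is shielded, so $g$ is below $\alpha_\ell$, where $\ell$ is the blue track of $v$. Then $\rho_g\le\tau_\ell$, and $v$ is a wall. The group $g$ is not blocked, since $v$ is blue at time $\rho_g$. So the site of $v$ is not trapped, and part 1 gives $v\in Q$.

For part 3, a sealing edge for $\alpha_\ell$ is present at time $\tau_\ell$. By (S1) it crosses the blue edge of every vertex of $h$. So none of these vertices is blue at that time.

The first assertion of part 4 is Lemma 4(3). For the second, the sealing edge crosses $\ell$ at a point separating the sites below $\alpha_\ell$ from its other sites. So any vertex reached belongs to a group below $\alpha_\ell$. If it is blue, this group is odd by part 3, and the vertex is a wall. ∎

### 4.3 The other colour

Reverse time, exchange the colours, and exchange the words "odd" and "even". Sections 4.1 and 4.2 remain valid, since they use only (S1)–(S3), Lemma 4 and the alternation of colours. The pairs are now $(\nu,i),(\nu,i+1)$ with $i$ even, and $\beta$ takes the role of $\rho$.

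Write $Q_b,H_b$ and *blue-trapped* for the objects above. Write $Q_r,H_r$ and *red-trapped* for their counterparts.

**Lemma 10.** *No site is both blue-trapped and red-trapped.*

*Proof.* Suppose a site $z$ with node $\nu$ is both. The blue analysis gives a prefix $\alpha$ of $\nu$ and a wall whose blue arm contains $z$ in its interior. This wall is blue at time
$$\tau=\max\{\rho_h:\ h\text{ odd, below }\alpha\}.$$
The red analysis gives a prefix $\alpha'$ of $\nu$ and a vertex whose red arm contains $z$ in its interior. This vertex is red at time
$$\tau'=\min\{\beta_h:\ h\text{ even, below }\alpha'\}.$$

If $\alpha$ is a prefix of $\alpha'$, Lemma 9(3) gives $\tau\le\tau'$. Otherwise $\alpha'$ is a prefix of $\alpha$. The red version of Lemma 9(3) says that $\rho_h\le\tau'$ for all odd $h$ below $\alpha'$, so again $\tau\le\tau'$.

Thus the blue edge and the red edge are both present at time $\tau$. They cross, a contradiction. ∎

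## 5. Counting extra lives

Give each site of a group $g$ a *checkpoint* time:

- $\rho_g$ if the site is blue-trapped;
- $\beta_g$ if it is red-trapped;
- otherwise, $\rho_g$ if $g$ is odd and $\beta_g$ if $g$ is even.

This is well defined by Lemma 10. Chosen groups are blocked, so Lemma 9(2) and its red version give:

**(C)** *A vertex outside $Q_b\cup Q_r$ is neither red nor blue at the checkpoint of its site.*

For each of the times $\rho_g$ and $\beta_g$, select one vertex from each bent piece of the tree at that time. Let $Z$ be the set of selected vertices. The number of groups does not depend on $q$, so Lemma 5 gives $|Z|\le|V|/m$ for large $n$.

Consider the graph on $V$ formed by all local edges that ever occur in the sequence. Call its components *cells*. Each cell lies in one cluster, and so has a checkpoint. A cell is *free* if it avoids $Q_b\cup Q_r\cup Z$. Let $F$ be the number of free cells.

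Every life of a local edge is extra. Therefore
$$\#\{\text{extra lives of local edges}\}\ \ge\ |V|-\#\{\text{cells}\}\ \ge\ |V|-F-|Q_b|-|Q_r|-|Z|.\tag{3}$$

**Lemma 11.** *Long edges have at least $F+|H_b|+|H_r|$ extra lives.*

*Proof.* Root all trees at one fixed anchor. Let $t$ be one of the times $\rho_g,\beta_g$. The *escape path* of a vertex at time $t$ follows $T_t$ towards the root, and stops at the first point that is an anchor or lies in a bent piece. It has two properties.

- All its long edges have the same axis, because consecutive long edges are incident with a common piece that is not bent.
- Its last point is not in a free cell, because every bent piece meets $Z$.

For each free cell, choose one vertex and take its escape path at the cell's checkpoint. This path leaves the cell, so it contains a long edge. Say that the cell has *blue type*, *red type* or *neutral type* according as these long edges run along a blue track, a red track or neither. A cell at a blue-trapped site cannot have blue type, since its group is blocked. The same holds with the colours exchanged.

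Define a multigraph $\Gamma_b$ whose elements are the free cells of blue type, the individual vertices of $H_b$, and a root $*$. By Lemma 9(1), no vertex of $H_b$ lies in a cell of blue type. Map each point of $P$ to its cell if that cell has blue type, to itself if it is in $H_b$, and to $*$ otherwise. Each extra life of a long edge along a blue track gives one edge of $\Gamma_b$, joining the images of its ends.

Walls on blue tracks map to $*$. Indeed, they are not in cells of blue type by Lemma 9(1), and they are not in $H_b$ because their groups are odd.

We claim that $\Gamma_b$ is connected. Note that if a life of an edge along a blue track is not extra, then it is the final life of some $b_u$. On an escape path, such an edge can only be the last edge, traversed from the blue vertex $u$ to an anchor.

*Vertices of $H_b$.* Let $v\in H_b$ lie on the blue track $\ell$. Since $\ell$ has a wall, $\tau_\ell$ is one of the times $\rho_g$. Follow the escape path of $v$ at that time.

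By Lemma 9(4), its long edges run along $\ell$. By the same lemma, no vertex of $H_b$ on $\ell$ has a local edge or lies in a bent piece at this time. So each local edge of the path joins points with the same image, and the last point maps to $*$.

If all long edges of the path are in extra lives, it projects to a walk from $v$ to $*$. Otherwise its last edge is $b_u$ with $u$ blue. Then $u$ is a wall by Lemma 9(4), so the projected walk has already reached $*$ at $u$.

*Cells of blue type.* We use induction on the checkpoint. Let $C$ be such a cell, with checkpoint $t$. Follow its chosen escape path until the first point outside the cells of blue type. That point maps to $H_b\cup\{*\}$, and local edges up to that point stay within cells.

If all long edges traversed are in extra lives, then $C$ is connected to $*$ by the previous case. Otherwise the path first reaches, through extra lives, a vertex $u$ that is blue at time $t$ and lies in a cell $C'$ of blue type. By (C), $u$ is not blue at the checkpoint of $C'$. A blue vertex stays blue, so this checkpoint is earlier than $t$. By induction $C'$ is connected to $*$, and hence so is $C$. This proves the claim.

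Choose a spanning tree of $\Gamma_b$, and slide each of its edges to the endpoint away from $*$. This assigns a distinct extra life along a blue track to each free cell of blue type and to each vertex of $H_b$. By symmetry, the free cells of red type and the vertices of $H_r$ receive distinct extra lives along red tracks.

Finally, contract each free cell of neutral type, and identify all other points to a root. The chosen escape paths connect each of these cells to the root. Their long edges run along no track, so their lives are extra. Sliding again assigns a distinct such life to each cell of neutral type.

The three classes of lives are disjoint, and the lemma follows. ∎

**Proof of Theorem 1.** Add (3) and Lemma 11, and apply Lemma 8 to both colours:
$$X\ \ge\ |V|-\bigl(|Q_b|-|H_b|\bigr)-\bigl(|Q_r|-|H_r|\bigr)-|Z|\ \ge\ \Bigl(1-\frac{23}m\Bigr)|V|.$$
Since $|A|\le|V|/m$, we have $|V|\ge(1-1/m)n$. By (2), every flip sequence from $T$ to $T'$ has length at least
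$$\Bigl(2-\frac{26}m\Bigr)|V|\ \ge\ \Bigl(2-\frac{28}m\Bigr)n .$$
As $m$ is arbitrary and $D(n)\le2n-4$, we conclude that $D(n)=2n-o(n)$. ∎

The order of the error term $2n-D(n)$ remains open. So does the leading constant for convex position, which lies between $11/7$ and $5/3$.
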